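\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\barT}{{\overline T}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
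\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Cluster dynamics of pentagram maps and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro, Tabachnikov and Vainshtein placed the pentagram map in a family of cluster maps. They proved complete integrability on the hypersurface where the product $c$ of all coordinates equals $1$, and suggested that it fails for all other $c$. We find the exact number of independent rational integrals for every map of the family and every $c$. If $c$ is a root of unity, the map is completely integrable and has no additional integrals. Otherwise, every rational integral is a Casimir function. We also prove that complete integrability at roots of unity, and the absence of non-Casimir integrals elsewhere, hold for all discrete flows of infinite order in Goncharov--Kenyon systems.
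\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pentagram map of R.~Schwartz \cite{Sch} replaces a plane polygon by the polygon cut out by its shortest diagonals. V.~Ovsienko, R.~Schwartz and S.~Tabachnikov \cite{OST} proved that it is Liouville integrable, F.~Soloviev \cite{So} linearized it on Jacobians, and M.~Glick \cite{Gl} expressed it through quiver mutations.

M.~Gekhtman, M.~Shapiro, S.~Tabachnikov and A.~Vainshtein \cite{GSTV} extended this picture to a family of maps. Fix integers $2\le k\le n$ and put
$$
m=k-1,\qquad d=\gcd(m,n),\qquad r=\lfloor k/2\rfloor-1,\qquad r'=k-2-r.
$$
The map $\barT_k$ acts on pairs of $n$-periodic sequences by
\begin{equation}\label{mappq}
q_i^*=\frac1{p_{i+r-r'}},\qquad
p_i^*=q_i\frac{(1+p_{i-r'-1})(1+p_{i+r+1})}{(1+p_{i-r'}^{-1})(1+p_{i+r}^{-1})}.
\end{equation}
It preserves $c=\prod_{i=1}^np_iq_i$, and its restriction to a level of this product is denoted by $\barT_k^{(c)}$. The substitution $p_i=y_i/x_i$, $q_i=x_{i+r+1}/y_{i+r}$ lifts it to the map $T_k$:
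\begin{equation}\label{mapxy}
x^*_{i+r'+1}=x_i\frac{\sigma_{i+m}}{\sigma_i},\qquad
y^*_{i+r'+1}=y_{i+1}\frac{\sigma_{i+m+1}}{\sigma_{i+1}},\qquad \sigma_i=x_i+y_i .
\end{equation}
The pentagram map is the case $k=3$. The main theorem of \cite{GSTV} asserts complete integrability of $T_k$ on $n$-periodic sequences, which corresponds to $c=1$. On the basis of numerical experiments, it is suggested in \cite[Section~4.5]{GSTV} that $\barT_k^{(c)}$ is not integrable for any $c\neq1$.

In this paper we settle the question for all $k$, $n$ and $c\in\C^*$. An \emph{integral} always means an invariant rational function. A Poisson map of a variety of dimension $D$, with a bracket of rank $2g$, is \emph{completely integrable} if it has $D-g$ algebraically independent integrals in involution. We prove that the maximal number of independent integrals of $\barT_k^{(c)}$ is
\begin{equation}\label{count}
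\begin{cases}
n+d-1&\text{if $c$ is a root of unity},\\
2d-2&\text{otherwise}.
\end{cases}
\end{equation}

In the first case $\barT_k^{(c)}$ is completely integrable, and so is $T_k$ on sequences with $x_{i+n}=cx_i$, $y_{i+n}=cy_i$ (Theorem~\ref{integrable}). Thus the suggestion of \cite{GSTV} fails even over the reals, at $c=-1$. We also find the whole field of integrals of a suitable iterate (Theorem~\ref{field}). For $c=1$ this shows that every integral of $T_k$ depends algebraically on those of \cite{GSTV}.

In the second case the suggestion holds in a strong form. The Casimir function $\prod p_i$ is multiplied by $c$ at each step, so it plays the role of time. This observation leaves room for any number of time-dependent integrals. We show that there are none: every integral of every iterate is a Casimir function (Corollary~\ref{pqnon}). For example, if $k=3$ and $n$ is odd, all integrals are constant.

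The latter result comes from a criterion for general quivers (Theorem~\ref{criterion}). We attach to a Laurent polynomial a degree that is unchanged by mutations, and show that the numerator of an integral has degree zero. We then run through the terms of a polynomial of degree zero along a closed piecewise linear curve. If the terms do change, the process can close up only when a power of $c$ equals $1$. In Section~\ref{dimers} we treat dimer models with an arbitrary Newton polygon in the same way (Theorem~\ref{dimerthm}).

The following work is closest to ours, or supplied ideas used below.
\begin{itemize}
\item For $c=1$, the maps $\barT_k$ are among the discrete flows of A.~Goncharov and R.~Kenyon \cite{GK} and of V.~Fock and A.~Marshakov \cite{FM}. Their algebraic geometry was developed in \cite{So,KS,Fo,We,GI}, and their description by difference operators is due to A.~Izosimov \cite{Iz}. Section~\ref{spectral} adapts this theory to curves with a finite symmetry group.
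\item M.~Bershtein, P.~Gavrylenko and A.~Marshakov \cite{BGM} interpreted the passage to $c\ne1$ as deautonomization. Polygons with one interior point give $q$-Painlev\'e equations, with $q=c$. For equations of Painlev\'e type, integrals at roots of unity were obtained by A.~Carstea and T.~Takenawa \cite{CT} from Halphen pencils, and by N.~Joshi and P.~Roffelsen \cite{JR} from products of Lax matrices. Our integrals are built on the principle of \cite{JR}. S.~Nishioka \cite{Ni} studied irreducibility of the equation that corresponds to $k=n=2$.
\item A.~Okounkov and E.~Rains \cite{OR,Ra} view such deformations as dynamics of sheaves on noncommutative surfaces. From this viewpoint one expects the spectral curve to disappear unless the deformation parameter has finite order.
\item The valuations of Section~\ref{degree} are those of M.~Gross, P.~Hacking and S.~Keel \cite{GHK}. The argument of Section~\ref{phases} is modeled on convexity along broken lines \cite{GHKK}, and its closed curve is a tropical analog of the elliptic dimer weights of \cite{Fo,BCT1}.
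\end{itemize}

\section{Balanced quivers and the $(\mathbf p,\mathbf q)$-dynamics}

\subsection{The degree of a Laurent polynomial}\label{degree}
Let $\cQ$ be a quiver with vertex set $I$, $|I|\ge3$. Let $b_{ij}$ be the number of edges $i\to j$ minus the number of edges $j\to i$, and let $B=(b_{ij})$. We assume that $\cQ$ is \emph{balanced}, that is, $B\one=0$ for $\one=(1,\dots,1)$. The bracket $\{X_i,X_j\}=b_{ij}X_iX_j$ restricts to
$$
\cX_c=\Big\{X\in(\C^*)^I:\ \prod X_i=c\Big\}.
$$
A Laurent polynomial on $\cX_c$ is, in a unique way, a sum of nonzero functions $\gamma X^\alpha$ whose exponents $\alpha\in\Z^I$ are distinct modulo $\Z\one$. We call these functions its \emph{terms}. Monomials $X^\kappa$ with $B\kappa=0$ are called \emph{Casimir monomials}.

Write $[b]_+=\max(b,0)$. The mutation at a vertex $v$ is the Poisson map
\begin{equation}\label{mut}
X'_v=X_v^{-1},\qquad X_i'=X_i(1+X_v)^{b_{iv}}X_v^{[-b_{iv}]_+}\quad(i\ne v).
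\end{equation}
The new quiver has $b'_{iv}=-b_{iv}$ and $b'_{ij}=b_{ij}+[b_{iv}]_+[b_{vj}]_+-[-b_{iv}]_+[-b_{vj}]_+$ for $i,j\ne v$. If $B\kappa=0$, then $X^\kappa=(X')^{\kappa'}$, where
\begin{equation}\label{kappa}
\kappa'_i=\kappa_i\quad(i\ne v),\qquad \kappa'_v=-\kappa_v+\sum_i\kappa_i[-b_{iv}]_+ .
\end{equation}
Call the mutation \emph{admissible} if $\sum_i[-b_{iv}]_+=2$. Then $\one'=\one$, so the new quiver is balanced and $c$ is preserved.

For $j\in I$, put $\eps=1+X_j$ and $Y_i=X_i\eps^{b_{ij}}$ for $i\ne j$. This identifies $\cX_c$ birationally with the torus $X_j\prod_{i\ne j}Y_i=c$. Let $\nu_j$ be the order of vanishing along the divisor $\eps=0$ of that torus. To compute it, write a Laurent polynomial as $f=\sum_\alpha X^\alpha h_\alpha(X_j)$, with the exponents $\alpha$ distinct modulo $\Z e_j+\Z\one$. Then
\begin{equation}\label{nu}
\nu_j(f)=\min_\alpha\big((B\alpha)_j+\ord_{-1}h_\alpha\big).
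\end{equation}
For $f\ne0$ and $\kappa\in\ker B$, define
$$
\deg_\kappa f=-\sum_{j\in I}\kappa_j\nu_j(f),\qquad \deg f=\deg_\one f.
$$
These numbers do not change when $f$ is multiplied by a monomial.

\begin{lemma}\label{transport}
Consider an admissible mutation at $v$, and mark the objects attached to the new quiver by a prime.

{\rm (i)} One has $\nu_j'=\nu_j$ for $j\ne v$.

{\rm (ii)} Let $f$ be a Laurent polynomial not divisible by $1+X_v$. Then $f'=(1+X_v)^{-\nu_v(f)}f$ is a Laurent polynomial in $X'$, and $\deg'_{\kappa'}f'=\deg_\kappa f$.
\end{lemma}

\begin{proof}
(i) Let a bar denote the residue with respect to $\nu_j$. Note that $\bar Y_v$ is not constant, because $|I|\geq3$. Put $b=b_{jv}$, so that $X_v=Y_v\eps^b$ and $X_j'=X_j(1+X_v^{\sgn b})^b$. It follows that $\eps'/\eps$ has valuation zero. Its residue $\rho$ equals $1-\bar Y_v$ if $b=1$, equals $1+\bar Y_v^{-1}$ if $b=-1$, and equals $1$ otherwise. In all cases $\bar Y'_v=\rho^b/\bar Y_v$ is a nonconstant fractional-linear function of $\bar Y_v$.

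For $i\neq j,v$, the ratio $Y_i'/Y_i$ is a rational function of $\eps$ and $Y_v$, with valuation
$$
-b_{iv}[-b]_++b[-b_{iv}]_++b'_{ij}-b_{ij}=0.
$$
Its residue is therefore a nonzero rational function of $\bar Y_v$. Hence the $\bar Y_i'$ generate the same field as the $\bar Y_i$. So the center of $\nu_j$ on the torus with coordinates $X_j',Y_i'$ is the whole divisor $\eps'=0$. Since $\nu_j(\eps')=1$, we get $\nu_j=\nu_j'$.

(ii) By \eqref{mut}, the two rings of Laurent polynomials coincide once $1+X_v$ is inverted. Moreover, $\nu_v$ is the order along $1+X_v'=0$ in the new torus, and $\nu_v'$ is the order along $1+X_v=0$ in the old one. Thus $f'$ is a Laurent polynomial in $X'$, and $\nu_v'(f')=-\nu_v(f)$. For $j\ne v$, part (i) and \eqref{nu} give $\nu_j'(f')=\nu_j(f)+[-b_{jv}]_+\nu_v(f)$. The claim now follows from \eqref{kappa}.
\end{proof}

\subsection{Phase functions}\label{phases}
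Let $\fr(t)\in[0,1)$ be the fractional part of $t$. A \emph{phase function} on $\cQ$ is a map $\theta:I\to\R/\Z$ such that $\theta_i\ne\theta_j$ whenever $b_{ij}\ne0$, and
\begin{equation}\label{phase}
\sum_jb_{ij}\fr(\theta_i-\theta_j)=1\qquad\text{for all }i\in I.
\end{equation}

\begin{proposition}\label{degzero}
Suppose that $\cQ$ has a phase function, and let $f\ne0$ be a Laurent polynomial on $\cX_c$.

{\rm (i)} One has $\deg f\ge0$.

{\rm (ii)} If $\deg f=0$ and $c$ is not a root of unity, then $f$ is a monomial times a linear combination of Casimir monomials.
\end{proposition}

\begin{proof}
(i) The function $\chi(t)=\frac12\fr(t)(1-\fr(t))$ is continuous and even. Define a closed curve $w:\R/\Z\to\R^I$ by
$$
w_i(t)=\sum_jb_{ij}\big(\chi(t-\theta_j)-\chi(\theta_i-\theta_j)\big).
$$
Since $B$ is skew-symmetric and $B\one=0$, we have $w(t)\cdot\one=0$, and the velocity $\dot w_i(t)=-\sum_jb_{ij}\fr(t-\theta_j)$ is constant between consecutive phases. Let $\varphi(t)$ be the minimum of $w(t)\cdot\alpha$ over the terms $\gamma X^\alpha$ of $f$. A term that attains the minimum will be called minimal at $t$. The function $\varphi$ is continuous, piecewise linear, and concave between consecutive phases.

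Let $t$ be one of the phases, and let $J=\{v:\theta_v=t\}$. The vertices in $J$ are pairwise nonadjacent, and $J\ne I$. For $v\in J$ we have $w_v(t)=0$, and $\dot w_v(t)=-1$ by \eqref{phase}. Besides, for any $\alpha$,
\begin{equation}\label{bend}
\big(\dot w(t+0)-\dot w(t-0)\big)\cdot\alpha=-\sum_{v\in J}(B\alpha)_v .
\end{equation}

Take any term $\gamma X^\alpha$ that is minimal immediately before $t$, and put $a_v=[\nu_v(f)-(B\alpha)_v]_+$ for $v\in J$. For such $v$, the number $(B\beta)_v$ is the same for all $\beta\in\alpha+\Z^J$. Hence, by \eqref{nu}, the terms of $f$ with exponents in $\alpha+\Z^J$ add up to
\begin{equation}\label{block}
X^\alpha\,h\prod_{v\in J}(1+X_v)^{a_v},
\end{equation}
where $h$ is a Laurent polynomial in the independent variables $X_v$, $v\in J$. All these terms are minimal at $t$. Since $\gamma X^\alpha$ is minimal before $t$, the lowest homogeneous component of $h$ has total degree $0$, and the constant term of $h$ is $\gamma$.

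Let $e\ge0$ be the highest total degree in $h$, and let $\beta$ be the exponent of any term of highest total degree in \eqref{block}. The right derivative of $\varphi$ at $t$ is at most $\dot w(t+0)\cdot\beta$. Using \eqref{bend}, we obtain
\begin{equation}\label{jump}
\dot\varphi(t+0)-\dot\varphi(t-0)\ \le\ -e-\sum_{v\in J}\big((B\alpha)_v+a_v\big)\ \le\ -\sum_{v\in J}\nu_v(f).
\end{equation}
The jumps of $\dot\varphi$ away from the phases are negative, and all its jumps add up to zero. Therefore $\deg f\ge0$.

(ii) If $\deg f=0$, then $\varphi$ is linear between consecutive phases, and both inequalities in \eqref{jump} are equalities for all the choices made. In particular,
$$
e=0,\qquad a_v=\nu_v(f)-(B\alpha)_v\quad(v\in J).
$$
So $h$ is homogeneous, and $\gamma X^\alpha\prod_{v\in J}X_v^{a_v}$ is a term of $f$. It is minimal immediately after $t$, and hence all the way to the next phase.

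Going around the circle repeatedly, we get an infinite sequence of terms $\gamma X^{\alpha_0},\gamma X^{\alpha_1},\dots$ of $f$, with the same $\gamma$ and with $\alpha_0\le\alpha_1\le\cdots$ coordinatewise in $\Z^I$. Since $c$ is not a root of unity, distinct vectors in $\Z^I$ give distinct functions $X^\alpha$ on $\cX_c$. As $f$ has finitely many terms, the sequence stabilizes. From then on all $a_v$ vanish. We have shown that
\begin{equation}\label{special}
\text{$f$ has a term $\gamma X^\alpha$ with $(B\alpha)_v=\nu_v(f)$ for all $v\in I$.}
\end{equation}

After dividing by $X^\alpha$, we may assume that $\nu_v(f)=0$ for all $v$. Let $f_1$ be obtained from $f$ by deleting all terms with exponents in $\ker B$. Then $\nu_v(f_1)\ge0$ for all $v$. If $f_1\ne0$, then (i) forces $\nu_v(f_1)=0$ for all $v$. By \eqref{special}, $f_1$ has a term with exponent in $\ker B$, a contradiction. Hence $f_1=0$.
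\end{proof}

\begin{theorem}\label{criterion}
Let $\cQ$ be a balanced quiver with a phase function. Let $\Phi$ be a composition of admissible mutations followed by a relabeling that restores $\cQ$. Suppose that $\Phi^*X^\kappa=X^{\kappa+l\one}$ on $(\C^*)^I$ for some $\kappa\in\ker B$ and $l\ne0$. If $c$ is not a root of unity, then every integral of every iterate of $\Phi$ on $\cX_c$ is a rational function of Casimir monomials.
\end{theorem}

\begin{proof}
The iterates of $\Phi$ satisfy the same assumptions, so it suffices to consider an integral $F=f/g$ of $\Phi$. We take $F$ nonconstant and $f,g$ coprime. Then $f_s=f-sg$ is the numerator of $F-s$.

After a mutation at $v$, a coprime presentation of $F$ is obtained by dividing $f$ and $g$ by $(1+X_v)^e$, where $e=\min(\nu_v(f),\nu_v(g))$. For all but finitely many $s\in\C$, we have $\nu_v(f_s)=e$, and $f_s$ is not divisible by $1+X_v$. Thus, for generic $s$, each mutation in $\Phi$ transforms the numerator of $F-s$ as in Lemma~\ref{transport}(ii).

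Let $\hat X=\Phi^*X$ be the final coordinates. Since $F$ is an integral, the final numerator is $f_s(\hat X)$, up to a constant times a monomial. Since $X^\kappa=\hat X^{\kappa-l\one}$, the lemma gives $\deg_\kappa f_s=\deg_{\kappa-l\one}f_s$. Hence $\deg f_s=0$.

By Proposition~\ref{degzero}, the exponents of $f_s$ lie in one coset of $\ker B$. For generic $s$ they include all exponents of $f$ and of $g$, and the theorem follows.
\end{proof}

\subsection{The $(\mathbf p,\mathbf q)$-dynamics}
Let $\cQ_{k,n}$ be the quiver with vertices $p_i,q_i$, $i\in\Z/n$, with edges from $q_i$ to $p_{i-r'-1}$ and $p_{i+r+1}$, and edges to $q_i$ from $p_{i-r'}$ and $p_{i+r}$. By \cite[Section~2]{GSTV}, the map \eqref{mappq} consists of mutations at all $p$-vertices and a relabeling. These mutations are admissible.

Let $C$ be the $n\times n$ cyclic shift, $(Cu)_i=u_{i+1}$. The $(q,p)$-block of $B$ is the circulant $C^{-r'-1}(1-C)(1-C^m)$. Consequently, Casimir monomials are generated by the products of the $p_i$, and of the $q_i$, over the residue classes modulo $d$.

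\begin{corollary}\label{pqnon}
If $c$ is not a root of unity, then every integral of every iterate of $\barT_k^{(c)}$ is a rational function of Casimir monomials.
\end{corollary}

\begin{proof}
By \eqref{mappq}, $\prod p_i^*=\prod p_i\cdot\prod p_iq_i$. So we only need a phase function. Put
$$
\theta(p_i)=-\frac in,\qquad \theta(q_i)=-\frac{i-r'-1/2}{n}.
$$
Since $1\le m\le n-1$, the left-hand side of \eqref{phase} at $q_i$ is
$$
\Big(1-\frac1{2n}\Big)+\frac{2m+1}{2n}-\frac1{2n}-\frac{2m-1}{2n}=1.
$$
At a $p$-vertex the four signs are reversed and each fractional part $t$ is replaced by $1-t$, so the sum is again $1$.
\end{proof}

\section{Quasiperiodic weights and the $(\mathbf x,\mathbf y)$-dynamics}

Let $\cZ_c\cong(\C^*)^{2n}$ be the space of pairs of sequences of nonzero numbers with
$$
x_{i+n}=cx_i,\qquad y_{i+n}=cy_i\qquad(i\in\Z).
$$
Formulas \eqref{mapxy} are homogeneous of degree one, so they define a map $T_k^{(c)}$ of $\cZ_c$. The formulas $p_i=y_i/x_i$, $q_i=x_{i+r+1}/y_{i+r}$ define a projection $\pi:\cZ_c\to\cX_c$ that intertwines $T_k^{(c)}$ and $\barT_k^{(c)}$. It is the quotient by simultaneous scaling of $x$ and $y$.

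Define a Poisson bracket on $\cZ_c$ by the following $n\times n$ matrices:
\begin{equation}\label{bracket}
\begin{aligned}
(\{\log x_i,\log x_j\})&=(1-C^m)\textstyle\sum_{l=1}^{m-1}C^{-l},\\
(\{\log y_i,\log y_j\})&=(1-C^m)\textstyle\sum_{l=0}^{m}C^{-l},\\
(\{\log y_i,\log x_j\})&=(1-C^m)\textstyle\sum_{l=0}^{m-1}C^{-l}.
\end{aligned}
\end{equation}
For $c=1$ and $n\ge2k-1$, this is the $T_k$-invariant bracket of \cite[Section~4.2]{GSTV}. For $s\in\Z$, put
$$
\xi_s=\prod_{j=0}^{n/d-1}x_{s+jd},\qquad \eta_s=\prod_{j=0}^{n/d-1}y_{s+jd}.
$$
It follows from \eqref{mapxy} that
\begin{equation}\label{cas}
\xi_{s+d}=c\xi_s,\qquad \eta_{s+d}=c\eta_s,\qquad \xi_s^*=\xi_{s+r},\qquad \eta_s^*=\eta_{s+r+1}.
\end{equation}

If $L$ is a multiple of $n$ and $c^{L/n}=1$, then $\cZ_c$ lies in the space of $L$-periodic pairs. It is the fixed locus of the automorphism $\tau:(x_i,y_i)\mapsto c^{-1}(x_{i+n},y_{i+n})$, which has finite order and commutes with $T_k$.

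\begin{proposition}\label{poisson}
{\rm (i)} The bracket \eqref{bracket} has rank $2(n-d)$, and its field of rational Casimir functions is generated by $\xi_s,\eta_s$, $1\le s\le d$. Up to an overall sign, $\pi$ is a Poisson map.

{\rm (ii)} Let $c^{L/n}=1$, and let $F_1,F_2$ be $\tau$-invariant functions of $L$-periodic pairs. Then
$\{F_1|_{\cZ_c},F_2|_{\cZ_c}\}=\frac Ln\{F_1,F_2\}|_{\cZ_c}$.

{\rm (iii)} The bracket \eqref{bracket} is invariant under $T_k^{(c)}$.
\end{proposition}

\begin{proof}
(i) The factor $1-C^m$, whose rank is $n-d$, shows that $\xi_s,\eta_s$ are Casimir functions. From \eqref{bracket} we get $\{p_i,p_j\}=\{q_i,x_j\}=0$ and
$$
(\{\log p_i,\log x_j\})=(\{\log p_i,\log y_j\})=1-C^m.
$$
This gives the rank. Hence the symplectic leaves are the level sets of $\xi_s,\eta_s$, which are connected. Likewise, $\{q_i,q_j\}=0$ and $(\{\log p_i,\log q_j\})=C^{-r-1}(1-C)(1-C^m)$, which is the bracket defined by $-B$.

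(ii) At a point of $\cZ_c$, the logarithmic gradient of $F_j$ is $n$-periodic, and the logarithmic gradient of its restriction is $L/n$ times one period. The $L\times L$ shift acts on $n$-periodic vectors as $C$, and the formula follows.

(iii) Let $c$ be a root of unity, and choose $L\ge2k-1$ with $c^{L/n}=1$. Each coordinate on $\cZ_c$ extends to a $\tau$-invariant function by averaging. So invariance follows from (ii) and from invariance in period $L$. Finally, invariance is an identity rational in $c$, and hence it holds for all $c$.
\end{proof}

\begin{theorem}\label{xynon}
Suppose that $c$ is not a root of unity, and let $l\ge1$. The field of integrals of $(T_k^{(c)})^{ld}$ is generated by the monomials $\prod_{s=1}^d\xi_s^{a_s}\eta_s^{b_s}$ with $r\sum a_s+(r+1)\sum b_s=0$.
\end{theorem}

\begin{proof}
By \eqref{cas}, these monomials generate the field of invariant Casimir functions. One of them, $W=\prod_{s=1}^d\xi_s^{r+1}\eta_s^{-r}$, is homogeneous of degree $n$.

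Let $F$ be an integral, and expand $F(tx,ty)=\sum_jt^jF_j(x,y)$ in a Laurent series at $t=0$. Each $F_j$ is an integral, homogeneous of degree $j$. Hence $F_j^n/W^j$ descends to $\cX_c$. By Corollary~\ref{pqnon}, it is a rational function of $\xi_s,\eta_s$. Thus all $F_j$ are Casimir functions, and so is $F$.
\end{proof}

\section{Roots of unity and complete integrability}

In this section $c$ is a root of unity of order $N\ge1$. We put $L=Nn$ and $T=T_k^{(c)}$, and let $\omega$ be a primitive $L$th root of unity.

\subsection{Lax representation and conserved quantities}
Let $S$ be the $L\times L$ cyclic shift. For an $L$-periodic sequence $u$, let $D_u$ be the corresponding diagonal matrix. To a point of $\cZ_c$ we assign
$$
K(\mu,\zeta)=1-\zeta S+\mu(D_x+\zeta D_yS)S^m .
$$
With $U=\diag(\omega^i)$, we have
\begin{equation}\label{sym}
U^{-1}K(\mu,\zeta)U=K(\omega^m\mu,\omega\zeta),\qquad S^nK(\mu,\zeta)S^{-n}=K(c\mu,\zeta).
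\end{equation}
So $\det K$ is invariant under the group $G\subset(\C^*)^2$ generated by $(\omega^m,\omega)$ and $(c,1)$. The $G$-invariant monomials are $\mu^{Na}\zeta^{Nb}$ with $(a,b)$ in the lattice $\Lambda=\{(a,b)\in\Z^2:n\mid ma+b\}$. Therefore
\begin{equation}\label{R}
R(\mu,\zeta):=\det K=\sum_{(a,b)\in\Lambda\cap[0,n]^2}H_{ab}\,\mu^{Na}\zeta^{Nb}.
\end{equation}
Here $H_{ab}$ is a homogeneous polynomial of degree $Na$ in $x,y$. If $n/d$ divides $a$, then $b$ takes the two values $0$ and $n$; otherwise it takes one value. Apart from $H_{00}=1$ and $H_{0n}=-1$, there are thus $n+d$ coefficients.

\begin{proposition}\label{conserved}
The functions $H_{ab}$ are {\rm (i)} invariant under $T$, and {\rm (ii)} in involution.
\end{proposition}

\begin{proof}
(i) Let $K'$ correspond to $x_i'=x^*_{i+r'+1}$, $y_i'=y^*_{i+r'+1}$. It is conjugate, by a power of $S$, to the matrix of the image point. We claim that
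\begin{equation}\label{lax}
K'D_\sigma^{-1}(1-\zeta S)=(1-\zeta S)D_\sigma^{-1}K.
\end{equation}
Put $Z=\zeta S$ and $E=D_xD_\sigma^{-1}$. By \eqref{mapxy},
$$
(D_{x'}+D_{y'}Z)S^mD_\sigma^{-1}=(E+Z(1-E))S^m.
$$
So \eqref{lax} reduces to $(E+Z(1-E))(1-Z)=(1-Z)(E+(1-E)Z)$. Both sides of this equal $(1-Z)E(1-Z)+Z(1-Z)$. It remains to take determinants in \eqref{lax}.

(ii) We use the following result of \cite[Section~4]{GSTV}: for pairs of period $L'\ge2k-1$, the coefficients of the $L'\times L'$ determinant $\det K$ are in involution. (In the notation of that paper, the determinant is $(1+z)\det(1+\lambda A_{k,L'}(z))$, with $z=-\zeta^{L'}$ and $\lambda=\mu\zeta^{-m}$.)

Take such an $L'$ divisible by $L$. The automorphism $\tau$ multiplies the coefficient of $\mu^i\zeta^j$ by $c^{-i}$. So each coefficient either is $\tau$-invariant or vanishes on $\cZ_c$. By Proposition~\ref{poisson}(ii), their restrictions to $\cZ_c$ are in involution. On $\cZ_c$, the polynomial $R$ divides the larger determinant, since $L$-periodic vectors form an invariant subspace. As $R(0,0)=1$, the $H_{ab}$ are algebraic functions of those restrictions, and hence are in involution too.
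\end{proof}

\subsection{Complete integrability}

\begin{theorem}\label{integrable}
If $c$ is a root of unity, then the $n+d$ functions $H_{ab}$ with $a>0$ are algebraically independent. The maps $T_k^{(c)}$ and $\barT_k^{(c)}$ are completely integrable.
\end{theorem}

\begin{proof}
Use $x_i,p_i$, $1\le i\le n$, as coordinates. Let $i_1,\dots,i_n$ be the list of residues modulo $n$ obtained by writing
$$
s,\ s+m,\ \dots,\ s+(n/d-1)m
$$
successively for $s=1,\dots,d$. Put $J_a=\{i_1,\dots,i_a\}$. Then $i+m\in J_a$ for every $i\in J_a$, except possibly for $i=i_a$. Order the monomials lexicographically, with $x_{i_1}>\dots>x_{i_n}>p_1>\dots>p_n$.

Expand $\det K$ by linearity in the rows. The coefficient of $\mu^{Na}$ has total degree $Na$ in $x_1,\dots,x_n$, and degree at most $N$ in each of them. The largest monomial in $x$ that can occur is thus $\prod_{i\in J_a}x_i^N$. Up to a power of $c$, its coefficient is the determinant of
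\begin{equation}\label{mixed}
(1-\Pi)(1-\zeta S)+\Pi(1+\zeta D_pS)S^m,
\end{equation}
where $\Pi$ is the diagonal projector onto the indices whose residues lie in $J_a$.

We claim that this determinant is not identically zero. Let $\delta_a(\zeta,p)$ be its $n\times n$ analog, with $S$ replaced by $C$. The matrix \eqref{mixed} commutes with $S^n$. Splitting $\C^L$ into eigenspaces of $S^n$, we see that its determinant is a root of unity times $\prod_{j=0}^{N-1}\delta_a(\omega^j\zeta,p)$.

To see that $\delta_a\ne0$, set $p_{i_a}=0$ and all other $p_i=-1$, and multiply the $n\times n$ matrix by $(1-\zeta C)^{-1}$ on the right. Row $i$ becomes the unit vector $e_i$ if $i\notin J_a$, and $e_{i+m}$ if $i\in J_a\setminus\{i_a\}$. These $n-1$ unit vectors are distinct. The remaining row is a row of $C^m(1-\zeta C)^{-1}$, which has no zero entries. This proves the claim.

If $n/d$ does not divide $a$, we conclude that the leading monomial of the only $H_{ab}$ is $\prod_{i\in J_a}x_i^N$ times a monomial in $p$. If $n/d$ divides $a$, then $J_a+m=J_a$. In this case the coefficients of $\zeta^0$ and $\zeta^n$ in $\delta_a$ are $\pm1$ and $\pm\prod_{i\in J_a}p_i$. So the leading monomials of $H_{a0}$ and $H_{an}$ are
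$$
\prod_{i\in J_a}x_i^N\qquad\text{and}\qquad\prod_{i\in J_a}(x_ip_i)^N .
$$
Since the sets $J_a$ strictly increase, the $n+d$ leading exponents are linearly independent. Hence the $H_{ab}$ are algebraically independent.

Together with Propositions~\ref{poisson} and~\ref{conserved}, this gives complete integrability of $T_k^{(c)}$. The Laurent monomials in $H_{ab}$ that have degree zero in $x,y$ descend to $\cX_c$. They give $n+d-1=(2n-1)-(n-d)$ independent integrals of $\barT_k^{(c)}$ in involution.
\end{proof}

\begin{remark}
For $k=2$ and $c=-1$, the simplest integral is $H=\sum_{i=1}^n(\sigma_i^2+2y_i\sigma_{i+1})$, where $\sigma_{n+1}=-\sigma_1$. The function $H^n/(x_1\cdots x_n)^2$ is a real non-Casimir integral of $\barT_2^{(-1)}$.
\end{remark}

\subsection{Spectral curve}\label{spectral}
Let $\hat\Sigma\subset\PP^1\times\PP^1$ be the curve $R=0$. The monomials in \eqref{R} span a linear system without base points. By Theorem~\ref{integrable}, a generic member of this system arises from $\cZ_c$, after a rescaling of $\zeta$. From now on we take $R$ generic, so that $\hat\Sigma$ is smooth and irreducible.

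Let $\varpi:\hat\Sigma\to\Sigma=\hat\Sigma/G$ be the quotient map. Holomorphic forms on $\hat\Sigma$ have a basis of residues of $\mu^i\zeta^jR^{-1}\,d\log\mu\wedge d\log\zeta$, where $0<i,j<L$. Counting the invariant ones, we find that $\Sigma$ has genus $n-d$.

Since $\hat\Sigma$ is smooth, $K$ has corank one at each of its points. For $z\in\cZ_c$, the kernels form a line bundle $\cL(z)\subset\cO_{\hat\Sigma}^L$. Let $\delta\in\Pic\hat\Sigma$ be the class of the divisor $\{\mu=0\}-\{\zeta=0\}$, that is, the restriction of $\cO(1,-1)$.

\begin{proposition}\label{jacobian}
{\rm (i)} One has $\cL(Tz)\cong\cL(z)\otimes\delta$.

{\rm (ii)} A generic common level set $\cY$ of the functions $H_{ab},\xi_s,\eta_s$ is isomorphic to a Zariski open subset of $\Jac\Sigma$.

{\rm (iii)} The map $T^{dN}$ acts on $\cY$ as translation by an element $t$ with $|G|\,t=dN\,\varpi_*\delta$.
\end{proposition}

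\begin{proof}
(i) By \eqref{lax}, $\psi\mapsto D_\sigma^{-1}(1-\zeta S)\psi$ defines a map $\cL(z)\to\cL(Tz)\otimes\cO(0,1)$. If $\psi\ne0$ and $\zeta S\psi=\psi$, then
$$
(D_x+\zeta D_yS)S^m\psi=D_\sigma S^m\psi\ne0.
$$
Hence the equation $(1-\zeta S)\psi=-\mu(D_x+\zeta D_yS)S^m\psi$, read in homogeneous coordinates, shows that the zero divisor of our map is exactly $\{\mu=0\}$.

(ii) Fix $z_0\in\cY$. By \eqref{sym}, the matrices $U$ and $S^n$ generate an extension of $G$ by scalars, which acts on every $\cL(z)$. So $G$ itself acts on $\cL(z)\otimes\cL(z_0)^{-1}$. We check that for $z\in\cY$ the stabilizers of points act trivially on the fibers.

Points with nontrivial stabilizers lie on the lines $\mu=0$, $\mu=\infty$, $\zeta=0$, $\zeta=\infty$. On these lines, $\cL(z)$ is the kernel of
$$
1-\zeta S,\qquad (1+\zeta D_pS)S^m,\qquad 1+\mu D_xS^m,\qquad (1-\mu D_yS^m)S,
$$
respectively. The ratios of the coordinates of $z$ and $z_0$ are $n$-periodic, and their products over each residue class modulo $d$ equal $1$. Therefore each of $D_pS$, $D_xS^m$, $D_yS^m$ is conjugate to its value at $z_0$ by an $n$-periodic diagonal matrix. So on each line a matrix of this kind carries $\cL(z_0)$ to $\cL(z)$. It commutes with $U$ and $S^n$, which gives the required triviality.

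Consequently, $\cL(z)\otimes\cL(z_0)^{-1}$ descends to a line bundle $\cA(z)$ on $\Sigma$, depending algebraically on $z$. As for any determinantal curve (compare \cite{Be}), there is an exact sequence on $\PP^1\times\PP^1$:
\begin{equation}\label{res}
0\to\cO(-1,-1)^L\xrightarrow{\ K^{\mathsf T}\ }\cO^L\to\cL(z)^{-1}\to0 .
\end{equation}
It shows that the degree of $\cL(z)$ does not depend on $z$. We get a morphism $\cA:\cY\to\Jac\Sigma$.

Suppose that $\cA(z_1)=\cA(z_2)$, so that there is an equivariant isomorphism $\cL(z_1)\to\cL(z_2)$. Since $\cO(-1,-1)$ has no cohomology, \eqref{res} identifies $H^0(\cL(z_j)^{-1})$ with $\C^L$. Hence the isomorphism is induced by a unique constant invertible matrix $A$, and $K_2A=A'K_1$ for a constant $A'$. Setting $\mu=0$, we get $A'=A$ and $AS=SA$. Equivariance and uniqueness give $AU=UA$. Thus $A$ is scalar, and $z_1=z_2$.

The functions $H_{ab},\xi_s,\eta_s$ are in involution, so at most $n+d$ of them are independent. Every component of $\cY$ therefore has dimension at least $n-d$. Since $\cA$ is injective, every component has dense image, and there can be only one component. By Zariski's main theorem, $\cA$ is an open embedding.

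(iii) By \eqref{cas}, $T^{dN}$ preserves $\cY$. By (i), the element $t(z)=\cA(T^{dN}z)-\cA(z)$ satisfies $\varpi^*t(z)=dN\delta$. Applying $\varpi_*$ gives the stated relation. So $t(z)$ takes finitely many values, and it is constant because $\cY$ is irreducible.
\end{proof}

As usual, ``very general'' means outside a countable union of proper subvarieties.

\begin{lemma}\label{dense}
For very general $R$, the multiples of $\varpi_*\delta$ are Zariski dense in $\Jac\Sigma$.
\end{lemma}

\begin{proof}
After rescaling $R$ and $\zeta$, we may treat all coefficients in \eqref{R} as very general, and in particular as algebraically independent over $\overline\Q$. Let $\mathbf K$ be the field that they generate over $\overline\Q$.

The quotient $(\PP^1\times\PP^1)/G$ is the toric surface of the square $[0,n]^2$ in the lattice $\Lambda$. The bundle $\cO(L,-L)$ descends to a bundle of infinite order on this surface. T.~George and G.~Inchiostro \cite{GI} proved that if a polygon has an interior lattice point, then a nontrivial line bundle on its toric surface remains nontrivial on a generic curve with that Newton polygon. Hence $\varpi_*\delta$ has infinite order. The identity component of the closure of its multiples is then a nonzero abelian subvariety defined over $\mathbf K$.

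It remains to show that $\Jac\Sigma$ is simple over $\mathbf K$. We use a classical argument, compare \cite{CG}. Let $\mathbf T=(\C^*)^2/G$ and $\Sigma^\circ=\Sigma\cap\mathbf T$. The square contains $(0,0)$ and the basis $(0,n),(1,n-m)$ of $\Lambda$. So vanishing at two distinct points of $\mathbf T$ imposes two independent conditions on $R$. Hence the variety
$$
\{(R,u_1,u_2):\ u_1\ne u_2\in\mathbf T,\ R(u_1)=R(u_2)=0\}
$$
is a vector bundle over an open subset of a torus, and its divisor class group is trivial. The same then holds for its generic fiber over the space of coefficients. That fiber is the complement of the diagonal in $\Sigma^\circ\times\Sigma^\circ$, over $\mathbf K$.

Thus $\Pic(\Sigma\times\Sigma)$ is generated over $\mathbf K$ by the diagonal and by pullbacks from the factors. The curve $\Sigma$ has a $\mathbf K$-point, namely the image of $\{\mu=0\}$. So every $\mathbf K$-endomorphism of $\Jac\Sigma$ comes from a divisor on $\Sigma\times\Sigma$, and therefore is multiplication by an integer. Simplicity follows from Poincar\'e's reducibility theorem.
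\end{proof}

\begin{theorem}\label{field}
If $c$ is a root of unity of order $N$, then for every $l\ge1$ the field of integrals of $(T_k^{(c)})^{ldN}$ is generated by $H_{ab},\xi_s,\eta_s$.
\end{theorem}

\begin{proof}
These functions are integrals by Proposition~\ref{conserved} and \eqref{cas}. Conversely, restrict an integral to a very general level set $\cY$. By Proposition~\ref{jacobian} and Lemma~\ref{dense}, we get a rational function on $\Jac\Sigma$ that is invariant under a dense subgroup, hence constant. A rational function that is constant on very general fibers of a morphism of complex varieties is the pullback of a rational function on the image.
\end{proof}

\begin{corollary}
For all $2\le k\le n$ and $c\in\C^*$, the maximal number of independent integrals of $T_k^{(c)}$ is $n+d$ if $c$ is a root of unity, and $2d-1$ otherwise. For $\barT_k^{(c)}$ it is given by \eqref{count}. The same numbers apply to all iterates.
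\end{corollary}

\begin{proof}
An integral of an iterate has a finite orbit under the map, so it is algebraic over the integrals of the map. The claim for $T_k^{(c)}$ thus follows from Theorems~\ref{xynon} and~\ref{field}. In both cases the field is generated by homogeneous elements, not all of degree zero. So its scaling-invariant subfield has transcendence degree smaller by one.
\end{proof}

\section{Dimer models with an arbitrary Newton polygon}\label{dimers}

We use the terminology of \cite{GK}. Let $\Gamma$ be a minimal bipartite graph on a torus, $\Delta$ its Newton polygon, and $g$ the number of interior lattice points of $\Delta$. The dual quiver is balanced, and its vertex set $I$ is the set of faces. A \emph{discrete flow} is a sequence of elementary transformations and isotopies that leads from $\Gamma$ to itself. Each spider move acts as a mutation, so a flow acts on the variables $X_i$. By the order of a flow we mean the order of its action on edge weights modulo gauge. We need four known facts.

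\begin{itemize}
\item[(D1)] The classes of perfect matchings are the lattice points of $\Delta$. Each vertex of $\Delta$ is the class of exactly one matching, and each edge of $\Gamma$ belongs to at least one of these extremal matchings \cite{Gu}, \cite[Section~3]{GK}.
\item[(D2)] One has $|I|=2\operatorname{Area}\Delta$ and $\operatorname{rank}B=2g$. Let $Z_u$ be the weighted sum of the matchings of class $u$. Call an integer vector $(a_u)$ a \emph{relation} if $\sum a_u=0$ and $\sum a_uu=0$. For each relation, $Z^a=\prod Z_u^{a_u}$ is a function on $\cX_1$. These functions are in involution, and the monodromies along zig-zag paths are Casimir functions. Elementary transformations preserve both \cite{GK}.
\item[(D3)] Every smooth simple Harnack curve with Newton polygon $\Delta$ has an equation $\sum\pm Z_uz^u=0$ for some positive edge weights on $\Gamma$ \cite{KO,GK,BCT2}. By Viro's patchworking, there is a nonempty open cone of vectors $(\psi_u)$ such that $\sum\pm t^{\psi_u}z^u=0$ is such a curve, for suitable signs and all large $t$ \cite{Mi}.
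\item[(D4)] If $g=0$, every flow has finite order. If $g>0$, a flow is trivial whenever it permutes the lifts of zig-zag paths to the plane in the same way as a lattice translation \cite{GI}.
\end{itemize}

\begin{lemma}\label{dimerphase}
{\rm (i)} If $g>0$, then the dual quiver has a phase function, no face is adjacent to itself, and spider moves are admissible mutations.

{\rm (ii)} A flow of infinite order has an iterate $\Phi$ with $\Phi^*X^\kappa=X^{\kappa+l\one}$ for some $\kappa\in\ker B$ and $l\ne0$.
\end{lemma}

\begin{proof}
(i) Write an interior lattice point as a convex combination of all vertices of $\Delta$ with positive coefficients. Let $\rho=(\rho_e)$ be the same combination of the extremal matchings. By (D1), all $\rho_e$ are positive. They add up to $1$ at each vertex of $\Gamma$, so $0<\rho_e<1$.

The difference between $\rho$ and a matching is a real cycle with an integer homology class. It is therefore an integer cycle plus the boundary of a real $2$-chain. This gives $\theta:I\to\R/\Z$ with $\fr(\theta_j-\theta_i)=\rho_e$ whenever $i\to j$ is dual to $e$. In particular, the faces on the two sides of an edge have different phases.

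Let $|i|$ be the number of sides of a face $i$. For any matching $M$, Euler's formula gives
$$
\sum_{i\in I}\big(|i|/2-|M\cap\partial i|\big)=|I|.
$$
If $M$ is extremal, every summand is at least $1$. Indeed, otherwise rotating $M$ around a face would give a second matching of the same class. So every summand equals $1$, and $\sum_{e\in\partial i}\rho_e=|i|/2-1$. The left-hand side of \eqref{phase} is then
$$
\sum_{\text{outgoing}}(1-\rho_e)-\sum_{\text{incoming}}\rho_e=1.
$$
Around a quadrilateral face, the four numbers $\rho_e$ add up to $1$. Two opposite edges of the quiver would have $\rho_e+\rho_{e'}=1$. So no edges cancel at such a face, and the mutation is admissible.

(ii) Pass to an iterate that returns each zig-zag path $\beta$ to itself. The lifts of $\beta$ cut the plane into strips. Number them consecutively from left to right, and let $h_\beta(i)$ be the number of the strip containing a face $i$ of the lifted graph. Carry the numbering through the moves. At the end, $h_\beta$ has changed by a constant $t_\beta$.

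By (D4), $t_\beta$ is not a rational linear function of the homology class $[\beta]$. So there are integers $n_\beta$ with $\sum n_\beta[\beta]=0$ and $\sum n_\beta t_\beta\ne0$. The function $\kappa=\sum n_\beta h_\beta$ is doubly periodic. As a $2$-chain on the torus, it has boundary $\pm\sum n_\beta\beta$. Hence $B\kappa=0$ by (D2).

A spider move at $v$ changes this chain only at $v$, and preserves $X^\kappa$ on $\cX_1$. The new chain thus agrees with the vector \eqref{kappa} both modulo $\Z\one$ and away from $v$, so it equals that vector. The whole flow changes $\kappa$ by $(\sum n_\beta t_\beta)\one$, as required.
\end{proof}

\begin{theorem}\label{dimerthm}
Let $\Phi$ be a discrete flow of infinite order on a minimal bipartite graph on a torus.

{\rm (i)} If $c$ is a root of unity, then $\Phi$ is completely integrable on $\cX_c$.

{\rm (ii)} Otherwise, every integral of every iterate of $\Phi$ on $\cX_c$ is a Casimir function.
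\end{theorem}

\begin{proof}
By (D4), $g>0$. Part (ii) follows from Lemma~\ref{dimerphase} and Theorem~\ref{criterion}.

For (i), let $N$ be the order of $c$, and let $\tilde\Gamma$ be the lift of $\Gamma$ to a connected cyclic $N$-fold cover of the torus. It is again minimal. Pulling back the face variables embeds $\cX_c$ into the hypersurface $\tilde\cX_1$ of $\tilde\Gamma$.

The lifts of all matchings of class $u$ have the same class on $\tilde\Gamma$. Let $\tilde Z_u$ be the weighted sum of all matchings of $\tilde\Gamma$ in this class. For each relation $a$, the function $\tilde Z^a$ on $\tilde\cX_1$ is invariant under deck transformations. The flow lifts to $\tilde\Gamma$. So, by (D2) and the computation in Proposition~\ref{poisson}(ii), the restrictions of these functions to $\cX_c$ are integrals in involution. We will see in a moment that the restrictions are well defined.

By Pick's formula, the lattice of relations has rank $|I|-1-g$. It remains to prove that independent relations give independent functions. Choose generic real edge weights $w$. Let $M_u$ be the matching of class $u$ that maximizes $w\cdot M$.

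Fractional matchings of class $u$ are the nonnegative chains of the form $M_u+\partial h$, $h\in\R^I$. They form a polytope defined by integer bounds on differences $h_i-h_j$, so its vertices are matchings. Hence $M_u$ is the only maximum of $w$ on this polytope. A matching counted by $\tilde Z_u$ projects to $N$ times a point of the polytope, and only the lift of $M_u$ projects to $NM_u$. So this term cannot cancel upon restriction to $\cX_c$. In particular, $\tilde Z_u$ does not vanish identically over $\cX_c$. The leading exponent of $\tilde Z^a|_{\cX_c}$, viewed as a null-homologous cycle on $\Gamma$, is $N\sum a_uM_u$.

It therefore suffices to find $w$ for which $a\mapsto\sum a_uM_u$ is injective. This map is the transpose of the differential of the piecewise linear map
$$
\Psi:w\mapsto\Big(\max_{[M]=u}w\cdot M\Big)_u\quad\text{modulo affine functions of $u$}.
$$
For edge weights $\exp(w_e)$, the vector $(\log Z_u)$ lies within a bounded distance of $\Psi(w)$. The image of $\Psi$ is a finite union of closed cones. Letting $t\to\infty$ in (D3), we see that it has nonempty interior. Hence the differential of $\Psi$ is surjective on some domain of linearity, which completes the proof.
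\end{proof}

\begin{remark}
Our negative results concern rational functions on the whole of $\cX_c$. They make no claim about transcendental integrals, or about integrals that exist only on a special level set of the Casimir functions. The absence of additional integrals at roots of unity is proved here only for the maps $T_k$ and $\barT_k$.
\end{remark}

\end{document}
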